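\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\begin{center}
\Large{\textbf{2+1-Gravity of Arbitrary Genus\\ at Vanishing York Time}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
I construct solutions of classical 2+1-gravity with any number of handles and
point particles, in the conformal gauge with vanishing York time. Spacelike
slices of genus $g$ with one conical end require at least $2g$ branch points of
the dreibein. I determine exactly which numbers of branch points are possible.
Each of them occurs on every Riemann surface, in a solution defined for all
times and with positive lapse. Every Fuchsian holonomy, with arbitrary
translations, is realized by a solution linear in time. The Cauchy problem is
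well posed for generic data, and an open set of Poincar\'e holonomies has eternal
solutions with only $2g$ branch points.
\end{abstract}

\newpage

The motion of point particles in (2+1)-gravity \cite{djh} reduces to a monodromy
problem for one analytic function if the slices are conformal and have vanishing
York time \cite{bcv,wel}. Ciafaloni \cite{cia} proposed to use this gauge for
higher topologies too. He constructed a torus with one end and two commuting
boosts, obtained implicit equations for its modulus, and solved them in the
quasistatic limit. The construction with more handles, or with matter, was left
open. Later treatments of the gauge \cite{ms,cms} confine it to genus zero,
because of the Gauss--Bonnet theorem. Higher genus has been studied at nonzero
York time instead \cite{mon,val,ks}.

In this note I give the construction for every genus and particle number. One
feature of the torus of \cite{cia} has to change. Its mapping function
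$f=\tanh\Theta$ takes the values $\pm1$ at the pole and the zero of
$e^{2\Theta}$. The spatial metric, which contains the factor $(1-|f|^2)^2$,
therefore vanishes along curves. Such curves are familiar from maximal surfaces
of higher genus in Minkowski space \cite{fru}. They can be avoided if one admits
isolated \emph{branch points}, at which the cone angle is $4\pi$, the holonomy is
trivial, and the dreibein is smooth but degenerate. This is a version of the
suggestion in \cite{cia} that handles be supported by particles with quantized
momenta.

Theorem 1 below gives the exact condition on the number of branch points, and an
eternal solution whenever it holds. Theorem 2 treats all Fuchsian holonomies,
including all tori with elliptic commutator. Theorem 3 solves the Cauchy problem
and gives the equation of motion of the moduli. Theorem 4 gives an open set of
eternal solutions with the least number of branch points. The null-vector
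representation is taken from \cite{bcv,wel}, while the Liouville and lapse
equations are those of \cite{ms}. The new ingredients are an extremal problem for
the apparent singularities and the use of holonomy and time as coordinates on the
space of branched slices.

\medskip

Let me first fix the setting. Let $\Sigma$ be a compact Riemann surface of genus
$g\ge1$, with distinct marked points $p_1,\dots,p_n$ (the particles, $n\ge 0$)
and $p_\infty$ (the end). Put $P=p_1+\dots+p_n$, and let $\Sigma^\circ$ be the
complement of the marked points. The particles have deficit angles $2\pi\mu_i$,
the deficit at infinity is $2\pi\mu$, and
\[
0<\mu_i<1,\qquad 0\le\mu<1,\qquad \alpha\equiv1-\mu .
\]
The Minkowskian coordinates $X=(T,Z,\bar Z)$, with $X\cdot X=-T^2+|Z|^2$, live on
the universal cover of $\Sigma^\circ$. They obey the matching conditions
\begin{equation}
X(\gamma x)=\Lambda_\gamma X(x)+B_\gamma ,\qquad \gamma\in\pi_1(\Sigma^\circ),
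\label{djh}
\end{equation}
with $\Lambda_\gamma\in SO_0(2,1)$. The pair $(\Lambda,B)$ is the holonomy.

I call such an $X$ a \emph{slice} if $\partial X$ is holomorphic and null (these
are the gauge conditions), if the induced metric $I=dX\cdot dX$ is positive
wherever $\partial X\ne0$, and if
\begin{equation}
I\sim|z|^{2(b_i-\mu_i)}|dz|^2\ \text{ at }p_i,\qquad
I\sim|w|^{2\mu-4}|dw|^2\ \text{ at }p_\infty .
\label{asym}
\end{equation}
Here $z,w$ are local coordinates vanishing at these points, the $b_i\ge0$ are
integers, and $\sim$ means that the ratio extends to a positive continuous
function. The branch divisor $D$ is the divisor of zeros of $\partial X$ plus
$\sum b_ip_i$, and $b=\deg D$ is the number of branch points. Static slices, whose
image lies in a plane, are excluded throughout.

Write $\partial X=\omega W$ with $W=(f,1,f^2)$, so that
$I=|\omega|^2(1-|f|^2)^2$. After a reflection we have $|f|<1$ away from $D$, and
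then also on $D$ by the maximum principle. The unit normal is
$V=(1+|f|^2,2\bar f,2f)/(1-|f|^2)$, and $W\cdot\partial_fV=1$. The extrinsic
curvature $q=\partial X\cdot\partial V$ is a single-valued holomorphic quadratic
differential on $\Sigma^\circ$, and
\begin{equation}
\partial X=\frac{q}{df}\,W,\qquad
h\equiv e^{\phi}|dz|^2\equiv\frac{4|df|^2}{(1-|f|^2)^2},\qquad
I=\frac{4|q|^2}{h}.
\label{weier}
\end{equation}
The metric $h=dV\cdot dV$ is hyperbolic, and
\begin{equation}
\phi_{z\bar z}=\tfrac12e^\phi,\quad V_{z\bar z}=\tfrac12e^\phi V,\quad
V_{zz}=\phi_zV_z,\quad V_z\cdot V_{\bar z}=\tfrac12e^\phi .
\label{struct}
\end{equation}

By the Schwarz lemma, $e^\phi\le C(|z|\log|z|)^{-2}$ near each marked point.
Eqs~(\ref{asym}) and (\ref{weier}) then show that $q$ is meromorphic, with order
at least $b_i-1$ at $p_i$ and at least $-2$ at $p_\infty$. Hence
\begin{equation}
\dv q+P+2p_\infty=R+D,\qquad R\ge0,\qquad k\equiv\deg R=4g-2+n-b .
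\label{div}
\end{equation}
The points of $R$ are the apparent singularities. If $x$ has multiplicity $m\ge0$
in $R$, the cone angle of $h$ at $x$ is $2\pi\beta$, with
\begin{equation}
\beta=m+1\ \ (x\in\Sigma^\circ),\qquad \beta=m+\mu_i\ \ (x=p_i),\qquad
\beta=m+\alpha\ \ (x=p_\infty).
\label{angles}
\end{equation}
The Gauss--Bonnet theorem gives $\mathrm{Area}(h)=2\pi(b-2g+\mu-\sum\mu_i)$.
Since the area is positive and $k\ge0$, every slice satisfies
\begin{equation}
2g+\sum_i\mu_i-\mu\;<\;b\;\le\;4g-2+n .
\label{range}
\end{equation}
In particular $b\ge2g$. So no choice of the parameters can make an unbranched
slice with handles spacelike.

In the other direction I use two classical facts \cite{hei,tro,fsx}. For any
prescribed cone angles with positive Gauss--Bonnet area there is a unique
conformal hyperbolic metric with those angles. Near a point of angle $2\pi\beta$,
its developing map is $f=z^\beta$ in a suitable coordinate and Lorentz frame.
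Thus, when (\ref{range}) holds, any $R\ge0$ of degree $k$ determines $h$ and $f$.
Any $q\ne0$ that satisfies (\ref{div}) with $D\ge0$ and $p_\infty\notin D$ then
gives a slice, by integration of (\ref{weier}). This slice is unique up to a
Poincar\'e transformation.

When $p_\infty\notin R$, define the time $t$ and the spin $J$ by
\begin{equation}
q=-\frac{\alpha}{2}(t+iJ)\,\frac{dw^2}{w^2}+\dots\qquad\text{at }p_\infty .
\label{time}
\end{equation}
In a frame where $f$ vanishes at the marked point considered, Eq~(\ref{weier})
gives, up to an additive constant in $Z$,
\begin{align}
p_i:\quad& f=z^{\mu_i}A_0,\quad Z=z^{1-\mu_i}A_1+\overline{z^{1+\mu_i}A_2},\quad
T=\mathrm{Re}\,A_3,\label{locp}\\
p_\infty:\quad& f=w^{\alpha}A_0,\quad Z=w^{-\alpha}A_1+\overline{w^{\alpha}A_2},\quad
T=\mathrm{Re}\,[A_3-(t+iJ)\log w].\label{loci}
\end{align}
The $A$'s are holomorphic, and for $\alpha=1$ a multiple of $\log w$ may be added
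to $Z$. The holonomy of a particle is therefore a rotation about a timelike line,
and $T$ increases by $2\pi J$ around the end.

A \emph{solution} is a smooth family of slices $X_t$, labelled by their time,
with constant holonomy. Its dreibein is $E=dX$ and its spin connection vanishes,
so the first-order Einstein equations hold identically. The determinant of $E$ is
the area element of $I$ times the lapse $N=-\partial_tX\cdot V$. If $N>0$, the
metric $E\cdot E$ is Lorentzian and flat away from the lines swept out by the
branch points and the particles.

\begin{theorem}
Slices of genus $g$ with the given masses and $b$ branch points exist if and only
if (\ref{range}) holds. In that case, every pointed Riemann surface
$(\Sigma,p_1,\dots,p_n,p_\infty)$ carries, for every $J\ne0$, a solution with $b$
branch points which is defined for all real $t$. Its lapse is bounded below by a
positive constant. In particular, the minimum $b=2g$ is attained if and only if
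$\sum\mu_i<\mu$.
\end{theorem}

To prove this, I describe a slice by its support function $s=-X\cdot V$, as is
done for minimal surfaces in \cite{mr}. By (\ref{weier}) and (\ref{struct}),
\begin{equation}
\begin{gathered}
Ls\equiv s_{z\bar z}-\tfrac12e^\phi s=0,\qquad
q=q_s\equiv(\phi_zs_z-s_{zz})\,dz^2,\\
X=sV-2e^{-\phi}(s_{\bar z}V_z+s_zV_{\bar z}).
\end{gathered}
\label{supp}
\end{equation}
Conversely, let $s$ be any real solution of $Ls=0$. Eq~(\ref{struct}) shows that
$q_s$ is holomorphic. It also shows that the $X$ of (\ref{supp}) has
$X_z\cdot V=X_z\cdot V_{\bar z}=0$ and $X_z\cdot V_z\,dz^2=q_s$, which is
Eq~(\ref{weier}). The first lemma holds for any hyperbolic cone metric on a
compact surface, including the sphere.

\begin{lemma}
(a) A bounded solution of $Lu=0$ in a punctured disc is continuous at the centre,
and $r|\nabla u|+r^2|\nabla^2u|=O(r^\delta)$ for some $\delta>0$, where $r=|z|$.

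(b) A bounded solution on the complement of a finite subset of $\Sigma$ vanishes.

(c) Let $h$ have angle $2\pi\alpha$ at $p_\infty$. There is a unique solution $G$
which is $-\log|w|+O(1)$ at $p_\infty$ and is bounded elsewhere. It has a
positive lower bound. The differential $q_G$ satisfies (\ref{time}) with $t=1$,
$J=0$, and its other poles are at most simple and lie at cone points of $h$.
\end{lemma}

\begin{proof}
We have $e^\phi\in L^p$ for some $p>1$. Subtracting the Newtonian potential of
$\Delta u=2e^\phi u$ leaves a bounded harmonic function, whose singularity is
removable. So $u\in W^{2,p}\subset C^{0,\delta}\cap H^1$. Interior Schauder
estimates for $u-u(0)$ on the annuli $r/2<|z|<2r$ give (a). Integration by parts
gives $\int(|\nabla u|^2+2e^\phi|u|^2)=0$, and hence (b). It follows that
$L:W^{2,p}\to L^p$, which is Fredholm of index zero, is invertible.

Thus $G$ exists in the form $-\chi\log|w|+v$, with $\chi$ a cutoff function and
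$v\in W^{2,p}$. It is unique by (b). Testing the equation with $\min(G,0)$ gives
$G\ge0$. Around any $x\ne p_\infty$, use the coordinate in which $f=z^\beta$. The
circular mean of $G$ is a bounded radial solution, so it equals
$G(x)(1+|f|^2)/(1-|f|^2)$. The zero set of $G$ is therefore open as well as
closed, and must be empty. Finally, the estimate in (a) holds also for $v$, and
$\phi_z=(\beta-1)/z+o(1/r)$ at a cone point. Inserting this in (\ref{supp}) gives
the statements about $q_G$.
\end{proof}

Next let $\lambda$ denote the complex structure, the masses and $R$, varying near
a given value. I keep the complex structure fixed on small discs around the
marked points and the points of $R$. In each disc, $R$ is the zero set of a monic
polynomial $\varrho(z)$, whose coefficients are among the parameters.

\begin{lemma}
In each disc $e^\phi=e^v|\varrho(z)|^2|z|^{2\beta_0-2}$, where $\beta_0$ is $1$,
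$\mu_i$ or $\alpha$. The function $v$ depends smoothly on $\lambda$, with values
in $C^0$. Away from the cone points, $\phi$ is jointly smooth in $\lambda$ and
$z$.
\end{lemma}

\begin{proof}
Choose a smooth family of conformal metrics $\hat h_\lambda$, equal to
$|\varrho|^2|z|^{2\beta_0-2}|dz|^2$ in the discs and regular outside them. Put
$h=e^v\hat h_\lambda$. With respect to a smooth conformal reference metric, the
Liouville equation is $\Delta v=2\kappa_\lambda e^v+c_\lambda$. Here $c_\lambda$
is smooth, and the density $\kappa_\lambda$ of $\hat h_\lambda$ depends smoothly
on $\lambda$ in $L^p$, for some $p>1$. The linearization in $v$ is the invertible
operator $L$, up to a smooth positive factor. The implicit function theorem in
$W^{2,p}\subset C^0$ and elliptic regularity give the result.
\end{proof}

Let $X_G$ be obtained from $s=G$ in (\ref{supp}). Since $G$ is single-valued,
$X_G$ has $B=0$, and its time is $1$. For a general $R$, however, $q_G/df$ has
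poles at the apparent singularities, so $X_G$ is not a slice. The following
choice of $R$ removes all of these poles at once.

\begin{lemma}
Assume (\ref{range}), and fix the pointed Riemann surface and the masses. The
function
\[
F(R)=\lim_{w\to0}|w|^{2\mu}e^{\phi}
\]
attains a maximum on the divisors $R\ge0$ of degree $k$. At a maximum,
$p_\infty\notin R$ and $\dv q_G+P+2p_\infty\ge R$.
\end{lemma}

\begin{proof}
By Lemma 2, $F$ is continuous on the compact space $\mathrm{Sym}^k\Sigma$, and it
vanishes exactly when $p_\infty\in R$. So it has a maximum, at which
$p_\infty\notin R$. Let $x$ have multiplicity $m\ge1$ in this $R$, and use the
coordinate $z$ at $x$ in which $f=z^\beta$.

For any complex solution of $Lu=0$ the form
$\eta(u)=u\,\partial G+G\,\bar\partial u$ is closed. If $u$ is bounded near a
point other than $p_\infty$, Lemma 1(a) shows that $\eta(u)$ has no period around
that point. If $u$ is bounded near $p_\infty$, its period there is
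$-\pi i\,u(p_\infty)$.

Fix $1\le l\le m$ and deform $R$ near $x$ by taking
$\varrho=z^m+\epsilon z^{m-l}$. The function
$u=\partial\phi/\partial\epsilon$, at $\epsilon=0$, is single-valued and solves
$Lu=0$. By Lemma 2 it equals $z^{-l}+O(1)$ at $x$ and is bounded elsewhere.
Moreover $u(p_\infty)=\partial_\epsilon\log F=0$. Stokes' theorem gives
$\oint_x\eta(u)=0$.

Now let $\xi(z)$ be holomorphic in the punctured disc. Eq~(\ref{struct}) shows
that $u_\xi=\xi\phi_z+\xi'$ is a local solution, and that
\begin{equation}
\eta(u_\xi)=d(\xi G_z)+\xi\,(\phi_zG_z-G_{zz})\,dz .
\label{res}
\end{equation}
For $\xi=z^{1-l}$ one finds
\[
u_\xi=z^{-l}\Big(\beta-l+\frac{2\beta|z|^{2\beta}}{1-|z|^{2\beta}}\Big).
\]
Since $\beta>m\ge l$, the solution $u_\xi-(\beta-l)u$ is bounded at $x$. Hence
$\oint_x\eta(u_\xi)=0$, and by (\ref{res}) the coefficient of $z^{l-2}$ in $q_G$
vanishes. This holds for $l=1,\dots,m$, so $q_G$ has order at least $m-1$ at $x$.
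That is the claim if $x$ is a particle. If it is not, then $\beta=m+1$, and
$u_\xi$ is itself bounded for $l=m+1$. So the coefficient of $z^{m-1}$ vanishes
too. At points outside $R$ the claim follows from Lemma 1(c).
\end{proof}

\begin{proof}[Proof of Theorem 1]
Necessity was shown above. For sufficiency take $R$ from Lemma 3. Then $X_G$ is a
slice, and by (\ref{div}) it has $b$ branch points. Let $X_*$ be a slice with the
same $f$ and with differential $iq_G$. Put
\begin{equation}
X_t=t\,X_G+J\,X_* .
\label{exact}
\end{equation}
Its differential $(t+iJ)q_G$ never vanishes identically, so $X_t$ is a slice for
every real $t$, with time $t$ and the same branch divisor. Its holonomy is
constant because $X_G$ has $B=0$. Its lapse is $-X_G\cdot V=G$, which has a
positive lower bound.
\end{proof}

So far the surface was prescribed. Let me now prescribe the holonomy instead.
When there are no apparent singularities, so that $b=4g-2+n$, this problem can be
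solved completely.

\begin{theorem}
Let $h$ be a hyperbolic metric with angles $2\pi\mu_i$ at $p_i$ and $2\pi\alpha$
at $p_\infty$, with developing map $f$ and holonomy $\Lambda$. Let $B$ be any
translation part for which the holonomy of each particle has a fixed point. For
each real $t$ there is exactly one $X_t$ of the form (\ref{weier}), with
$\dv q+P+2p_\infty\ge0$ or $q=0$, which has holonomy $(\Lambda,B)$ and time $t$.
It is given by $X_t=X_0+tX_G$. This is a solution with lapse $G>0$, for all real
$t$ if $J\ne0$ and for all $t\ne0$ if $J=0$.
\end{theorem}

\begin{proof}
By Riemann--Roch the allowed $q$'s form a space of complex dimension $3g-1+n$.
Including the integration constants, the corresponding $X$'s form a real vector
space of dimension $6g+2n+1$. The group $\pi_1(\Sigma^\circ)$ is freely generated
by $2g$ handle loops and $n$ particle loops. These contribute three and two
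parameters each to $B$, so the pairs $(B,t)$ also form a space of dimension
$6g+2n+1$.

The map $X\mapsto(B,t)$ is linear. If $B=0$ and $t=0$, the support function is
single-valued, and it is bounded by (\ref{locp}) and (\ref{loci}). Then $s=0$ by
Lemma 1(b), and $X=0$ by (\ref{supp}). The map is therefore bijective. It sends
$X_G$ to $(0,1)$, which gives the formula for $X_t$. Finally, $X_t$ is a slice
whenever $t+iJ\ne0$.
\end{proof}

Without the double pole, the correspondence between $q$ and $B$ is the classical
Eichler--Shimura isomorphism; see \cite{bf} for its Minkowskian form and
\cite{bs} for cone points. Here the double pole supplies the spin and the time
evolution. For $n=0$, $\alpha=1$ and $g\ge2$, Theorem 2 covers the holonomy of
every closed globally hyperbolic flat universe, since its Lorentz part is
Fuchsian \cite{mes}. This is the higher genus counterpart of the use of
Moncrief's holonomies in \cite{cia}.

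For $g=1$ and $n=0$, every pair of Lorentz transformations with elliptic
commutator is, up to orientation, the holonomy of a hyperbolic torus with one
cone point \cite{gol}. All these holonomies are therefore realized, with
arbitrary translations and with $b=2$. The solution is explicit. As observed in
genus zero in \cite{ms}, the lapse is a derivative with respect to the total
mass: Lemmas 1 and 2 give $G=\frac12\partial_\mu\phi$. Since the Schwarzian
derivative is $\{f,z\}=\phi_{zz}-\frac12\phi_z^2$, we get
$q_G=-\frac12\partial_\mu\{f,z\}\,dz^2$. In the flat coordinate $z$ of the torus,
with $p_\infty=0$, the Schwarzian is the Lam\'e potential
$\frac12(1-\alpha^2)\wp(z)+c$, where $c$ is the accessory parameter. Hence
\begin{equation}
q=-\tfrac12\big[\alpha(t+iJ)\,\wp(z)+t\,\partial_\mu c+c_0\big]\,dz^2 ,
\end{equation}
with $J$ and $c_0\in\mathbb C$ fixed by $B$. The modulus is constant. The value
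of $\wp$ at the two branch points is a fractional linear function of $t$, so for
$J\neq0$ it moves on a circle.

\medskip

I now turn to general initial data, for which the moduli move. From here on
$0<\mu<1$. Call a slice \emph{nondegenerate} if $R$ and $D$ are disjoint and
$p_\infty\notin R$. This holds whenever $q$ has a double pole and the divisor in
(\ref{div}) has no multiple points, and so for generic $q$.

Let $\mathcal P$ be the space of nondegenerate slices with given $g,n,b$ and
variable masses, up to isotopies fixing the marked points. Near a given slice,
$R$ consists of those points of the divisor (\ref{div}) which lie near the
original $R$. Local coordinates on $\mathcal P$ are thus a point of Teichm\"uller
space, the differential $q$, the $n+1$ masses, and a Poincar\'e frame. Therefore
\[
\dim\mathcal P=2(3g-2+n)+2(3g-1+n)+(n+1)+6=12g+5n+1 .
\]
I represent the nearby points of Teichm\"uller space by Beltrami differentials
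supported away from the marked points and the zeros of $q$. By Lemma 2, $f$
depends smoothly on these coordinates away from the cone points. By Cauchy's
formula so do $f$ and $\omega$ near the unmarked points of $R$, and so do the
functions $A$ in (\ref{locp}) and (\ref{loci}). In particular $X$ and its
holonomy depend smoothly on them.

Let $\mathcal H$ be the manifold of holonomies in which each particle loop is a
nontrivial rotation about a timelike line. Each handle loop contributes six
parameters and each particle loop five, so $\dim\mathcal H=12g+5n$.

\begin{theorem}
The map $\Psi=(\Lambda,B,t):\mathcal P\to\mathcal H\times\mathbb R$ is a local
diffeomorphism. Hence every nondegenerate slice lies on a unique maximal solution
made of nondegenerate slices. The lapse of this solution is $G$. When $R$
consists of simple unmarked points, the velocity of the moduli is the Beltrami
differential $\nu$ determined by
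\begin{equation}
\int_\Sigma\nu\,\psi\;dx\,dy=-\pi\sum_{r\in R}\frac{G_z(r)\,\psi(r)}{q'(r)} ,
\label{eom}
\end{equation}
for all quadratic differentials $\psi$ which are holomorphic except for at most
simple poles at the marked points.
\end{theorem}

\begin{proof}
Take a tangent vector, denoted by a dot, along which the holonomy is stationary.
Then the masses and $J$ are stationary. So are the frames in (\ref{locp}) and
(\ref{loci}), which can be chosen as smooth functions of the holonomy. By
(\ref{djh}), the function $u=-\dot X\cdot V$ and the vector field
$\zeta=\dot f/f'$ are single-valued. Also $\zeta_{\bar z}=\nu$, the variation of
the complex structure.

Away from $R$, use $f$ as a local coordinate. The equation $Ls=0$ is then the
same for all slices. The variation of $s$ at fixed $f$ is $u$, because the
variations of $X$ at fixed $f$ and at fixed $z$ differ by a tangent vector. So
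$Lu=0$. By (\ref{locp}) and (\ref{loci}), $u=-\dot t\log|w|+O(1)$ at $p_\infty$,
and $u$ is bounded elsewhere. Lemma 1 gives
\begin{equation}
u=\dot t\,G .
\label{lapse}
\end{equation}
Away from $D$, write $\dot X=uV+\xi X_z+\bar\xi X_{\bar z}$. The variation of
$X_z\cdot V=0$ gives
\begin{equation}
\zeta=\xi+u_z/q ,
\label{shift}
\end{equation}
which is the analogue of the shift formula of \cite{ms}. On $\Sigma^\circ$, the
field $\zeta$ is smooth away from $R$, and $\xi$ is smooth away from $D$. At a
marked point outside $R$, Eqs~(\ref{locp}) and (\ref{loci}) show that $\zeta$ is
holomorphic and vanishes.

Suppose now that $\dot t=0$. Then $u=0$ and $\zeta=\xi$. Since $R$ and $D$ are
disjoint, $\zeta$ is smooth on $\Sigma^\circ$. It remains to consider a particle
$p_i\in R$. There $b_i=0$, and
\[
|\xi|^2\,|z|^{-2\mu_i}\le C\,\dot X\cdot\dot X\le C|\dot Z|^2=O(|z|^{2-2\mu_i}).
\]
Thus $\zeta$, which is holomorphic in a punctured disc around $p_i$, vanishes at
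$p_i$ as well.

So $\nu=\zeta_{\bar z}$ for a smooth vector field vanishing at all marked points,
and $\nu$ is trivial in Teichm\"uller space. In our coordinates this means
$\nu=0$. Then $\zeta$ is holomorphic and has a zero, so $\zeta=0$ because
$g\ge1$. Hence $\dot X=0$, and the tangent vector vanishes. The differential of
$\Psi$ is injective, and the dimensions agree, so $\Psi$ is a local
diffeomorphism.

The solutions are the lifts under $\Psi$ of the lines of constant holonomy. Their
lapse is $G$, by (\ref{lapse}). For $\dot t=1$, Eq~(\ref{shift}) shows that
$\zeta$ has residue $G_z(r)/q'(r)$ at a simple unmarked point $r\in R$. Stokes'
theorem applied to $\zeta\psi\,dz$ gives (\ref{eom}).
\end{proof}

The last step is to show that eternal solutions with the minimal number of branch
points fill an open set. The Lorentz holonomy $\Lambda$ includes the masses,
which vary in this set.

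\begin{theorem}
For every $g\ge1$ and $n\ge0$ there are a nonempty open set $\mathcal U$ of
Lorentz holonomies and a nonempty open set $\mathcal V\subset\mathcal H$ with the
following properties.

(a) Every $(\Lambda,B)\in\mathcal H$ with $\Lambda\in\mathcal U$ is realized by a
solution with $b=2g$, for all sufficiently large $|t|$.

(b) Every holonomy in $\mathcal V$ is realized by a solution with $b=2g$, for all
real $t$. Its lapse has a positive lower bound. As $t\to\pm\infty$, the slices
$X_t/|t|$ converge to slices with $B=0$.

(c) For fixed $\Lambda$, the moduli of the solutions in (b) depend on time unless
$B$ lies in a certain subspace of dimension $2g+4$, out of $6g+2n$. This subspace
is proper except when $g=1$ and $n=0$.
\end{theorem}

\begin{proof}
We first need one nondegenerate slice of the form $X_G$ with $b=2g$. Take the
hyperbolic metric $h_0$ on the sphere with angles
$2\pi\theta_0,2\pi\theta_1,2\pi\theta_\infty$ at $x=0,1,\infty$, where
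$\sum\theta<1$. Its developing map is a ratio of hypergeometric functions. Let
$G_0$ be its function from Lemma 1(c), with pole at $\infty$. By that lemma,
$q_{G_0}$ is a nonzero multiple of $dx^2/x(x-1)$.

Let $x:\Sigma\to\mathbb P^1$ have degree $d$, be ramified only over $0,1,\infty$,
and have the single pole $p_\infty$. Take $\theta_\infty=\alpha/d$ and
$h=x^*h_0$. Then $G=G_0\circ x/d$. The differential $q_G$ has order $e-2$ at a
point of ramification index $e$ over $0$ or $1$, and it has no zeros elsewhere.

For $n=0$, take the hyperelliptic curve $y^2=z^{2g+2}+1$, with
\[
x=\frac{y+1}{y-1},\qquad d=2g+2,\qquad\theta_0=\frac1d,\qquad\theta_1=1-\frac2d .
\]
Then $\sum\theta=1-\mu/d<1$. Over $0$ there is one point, at which $h$ is smooth
and $q_G$ has order $2g$. It makes up $D$. Over $1$ there are two points of index
$g+1$, at which $h$ has angle $2\pi g$ and $q_G$ has order $g-1$. They make up
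$R$.

For $n\ge1$, put $d=2g+n$. The product of the cycles $(1,\dots,2g+1)$ and
$(1,\dots,d)$ is the $d$-cycle
\[
(1,3,\dots,2g+1,\;2g+2,2g+3,\dots,d,\;2,4,\dots,2g).
\]
By the Riemann existence theorem there is a covering $x$ which is totally
ramified over $1$ and $\infty$, and has indices $2g+1,1,\dots,1$ over $0$. Its
genus is $g$, by the Riemann--Hurwitz formula. Take $\theta_1=1-1/d$ and
$0<\theta_0<\mu/d$, so that $\sum\theta<1$. The $n$ points over $0$ are the
particles, with $\mu_1=(2g+1)\theta_0$ and $\mu_i=\theta_0$ for $i>1$. At the
point $r$ over $1$, the angle of $h$ is $2\pi(d-1)$ and the order of $q_G$ is
$d-2$. So $R=(d-2)r$ and $D=2g\,p_1$.

In both cases $X_G$ is nondegenerate and has $b=2g$. With $X_*$ as in
(\ref{exact}), of holonomy $(\Lambda_0,B_0)$, consider the compact arc
\[
Y_\vartheta=\cos\vartheta\,X_G+\sin\vartheta\,X_*,\qquad0\le\vartheta\le\pi .
\]
All its slices have the same $R$ and $D$, so it lies in $\mathcal P$. The map
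$\Psi(Y_\vartheta)=(\Lambda_0,\sin\vartheta\,B_0,\cos\vartheta)$ is injective on
it. By Theorem 3, $\Psi$ is a diffeomorphism from a neighbourhood of the arc onto
a neighbourhood of its image. Let $\Psi^{-1}$ be its inverse. Note that
multiplying a slice by a positive number multiplies $B$ and $t$ by that number,
and leaves $\Lambda$, $h$ and $G$ unchanged.

For $\Lambda$ near $\Lambda_0$, any $B$, and large $|t|$, the slices
\[
X_t=|t|\;\Psi^{-1}\big(\Lambda,\,B/|t|,\,\mathrm{sign}\,t\big)
\]
are defined, and they prove (a). For $(\Lambda,B)$ near $(\Lambda_0,B_0)$, the
slices $Y'_\vartheta=\Psi^{-1}(\Lambda,\sin\vartheta\,B,\cos\vartheta)$ are
defined for all $0\le\vartheta\le\pi$. Then
\[
X_t=Y'_\vartheta/\sin\vartheta,\qquad t=\cot\vartheta ,
\]
has holonomy $(\Lambda,B)$ and time $t$, for every real $t$. The limits of
$X_t/|t|$ are $Y'_0$ and $Y'_\pi$. By Lemmas 1 and 2, $\min G$ is positive and
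continuous along the compact arc $Y'_\vartheta$. This proves (b).

Suppose finally that the moduli are constant, so that we may take $\nu=0$. By
(\ref{locp}) and (\ref{loci}), $\zeta=\dot f/f'$ is then a meromorphic vector
field with $\dv\zeta\ge P+p_\infty-R$. It is a holomorphic section of a line
bundle of degree $2-2g+k-n-1=-1$, and so it vanishes. Thus $f$ is constant in
time. It equals the mapping function of $Y'_0$, which depends only on $\Lambda$.
For this $f$, the differentials with $\dv q+P+2p_\infty\ge R$ are the sections of
a line bundle of degree $2g$, and form a space of complex dimension $g+1$. The
corresponding $X$'s with $t=0$ form a real vector space of dimension
$2(g+1)+3-1=2g+4$. As in Theorem 2, it injects into the space of $B$'s. This
proves (c).
\end{proof}

Let me close with the limits of these results. The metric degenerates along the
branch lines. They carry no holonomy, and I do not claim that they are geodesics.
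By (\ref{range}) they cannot be removed without giving up either the gauge or the
spacelike character of the slices. For general initial data, Theorem 3 gives the
evolution only until the slices leave $\mathcal P$, for instance because an
apparent singularity meets a branch point or the surface degenerates. Whether
almost every initial slice evolves for all times, and which Lorentz holonomies
occur with $b=2g$, remain open.

\begin{thebibliography}{99}
\bibitem{djh} S. Deser, R. Jackiw and G. 't Hooft, Ann. Phys. 152 (1984) 220.
\bibitem{bcv} A. Bellini, M. Ciafaloni and P. Valtancoli, \emph{Solving the
$N$-body problem in (2+1)-gravity}, hep-th/9511207.
\bibitem{wel} M. Welling, \emph{Gravity in 2+1 dimensions as a Riemann--Hilbert
problem}, hep-th/9510060.
\bibitem{cia} M. Ciafaloni, \emph{Higher topologies in 2+1-gravity},
hep-th/9612219.
\bibitem{ms} P. Menotti and D. Seminara, \emph{ADM approach to 2+1 dimensional
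gravity coupled to particles}, hep-th/9907111.
\bibitem{cms} L. Cantini, P. Menotti and D. Seminara, \emph{Hamiltonian structure
and quantization of 2+1 dimensional gravity coupled to particles},
hep-th/0011070.
\bibitem{mon} V. Moncrief, J. Math. Phys. 30 (1989) 2907.
\bibitem{val} P. Valtancoli, Class. Quantum Grav. 14 (1997) 1795, hep-th/9610092.
\bibitem{ks} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles
in 3-manifolds}, math/0511441.
\bibitem{fru} S. Fujimori, W. Rossman, M. Umehara, K. Yamada and S.-D. Yang,
\emph{New maximal surfaces in Minkowski 3-space with arbitrary genus and their
cousins in de Sitter 3-space}, arXiv:0910.2768.
\bibitem{hei} M. Heins, \emph{On a class of conformal metrics}, Nagoya Math. J.
21 (1962) 1.
\bibitem{tro} M. Troyanov, Trans. Amer. Math. Soc. 324 (1991) 793.
\bibitem{fsx} Y. Feng, Y. Shi and B. Xu, \emph{Isolated singularities of
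conformal hyperbolic metrics}, Chinese Ann. Math. Ser. A 40 (2019) 15.
\bibitem{mr} S. Montiel and A. Ros, \emph{Schr\"odinger operators associated to a
holomorphic map}, Lecture Notes in Math. 1481 (1991) 147.
\bibitem{bf} T. Barbot and F. Fillastre, \emph{Quasi-Fuchsian co-Minkowski
manifolds}, arXiv:1801.10429.
\bibitem{bs} F. Bonsante and A. Seppi, \emph{On Codazzi tensors on a hyperbolic
surface and flat Lorentzian geometry}, arXiv:1501.04922.
\bibitem{mes} G. Mess, Geom. Dedicata 126 (2007) 3.
\bibitem{gol} W. M. Goldman, Geom. Topol. 7 (2003) 443, math/0305096.
\end{thebibliography}

\end{document}
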